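\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\finv}{\operatorname{finv}}

\title[Valued digraphs and the weak order]{Valued digraphs and the weak order:\\ a short proof using tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Viard attached a poset to every acyclic digraph with a valuation on its vertices. He proved that it is a graded meet semi-lattice, found its M\"obius function, and showed that the weak orders of types $A$, $B$ and $\widetilde A$, the flag weak order and the lattices of down-sets all arise in this way. We give short, self-contained proofs of these results. The three Coxeter cases follow from one observation: a chord of a $4$-cycle in a tournament cuts off a $3$-cycle.
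\end{abstract}

\section{Introduction}

The weak order on a Coxeter group is the inclusion order on the inversion sets of its elements (see \cite{BB}). For the symmetric group these sets can be drawn in a staircase diagram, and Edelman and Greene \cite{EG} described the maximal chains of the order by a balance condition on the hooks of that diagram. Their theory was extended to Rothe diagrams in \cite{FGRS}, to affine permutations in \cite{YY}, and to shifted shapes in \cite{GGG}. In \cite{V1}, Viard replaced the diagram by any acyclic digraph with a valuation on its vertices, and obtained a poset by ``peeling'' the digraph one vertex at a time. He established the structure of this poset (Theorems~\ref{Lattice} and~\ref{Mobius} below), and proved that several weak orders are of this form (Theorem~\ref{Main}). He generalized the construction in \cite{V2}.

In this paper we give simpler proofs of these three theorems. The proofs in \cite{V1} follow the peeling process step by step. Meets are built by an algorithm whose output must be shown not to depend on the choices made. For each Coxeter type, a statistic is tracked along a reduced word and identified with the current valuation, and a case analysis then matches the erasable vertices with the adjacent letters of a permutation. This analysis is long in type $B$, and in type $\widetilde A$ it is left to analogy.

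None of these steps is needed here. The elements of the poset are characterized by inequalities, and a meet is simply a union. In the Coxeter cases we read a set of vertices as a tournament on a set of integers, and the inequalities turn out to say that this tournament is transitive (Lemma~\ref{Chord}). The same lemma serves for all three types. Our digraphs are those of \cite{V1}, except that in type $\widetilde A$ we add some vertices which are never erased. This shortens the proof and also covers the infinite dihedral group. Remark~\ref{Cylinder} shows that the added vertices can be dropped in all other cases.

Several ingredients come from earlier work. The inequalities of Proposition~\ref{Bal}, and the use of a sink and a source in its proof, are Viard's, as are the inclusion--exclusion for the M\"obius function and the bijection used for the flag weak order. Our construction of meets is the argument of Tarski's fixed point theorem \cite{Ta}. The closest antecedent of Lemma~\ref{Chord} is an induction on hooks used for balanced labellings by Gao, Gao and Gao \cite[Section~3, ``strongly balanced conditions'', Case~1]{GGG}; it is related to the reductions to triples in \cite{FGRS} and \cite{YY}. We apply that idea to a single set rather than to a labelling. Periodic total orders on $\Z$ are used to describe affine inversion sets by Barkley and Speyer \cite{BS}, and a different local test for such sets is given in \cite{BCL}. From the literature we assume only the standard permutation models of the groups.

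Section~\ref{SecDef} defines the posets and states the two structure theorems, which are proved in Section~\ref{SecProofs}. Section~\ref{SecWeak} deals with the weak orders and the other examples. We do not discuss the quasi-symmetric functions of \cite[Section~5]{V1}.

\section{Definition of the posets}\label{SecDef}

All digraphs are simple, in the sense that the arcs form a set of ordered pairs of vertices, and they may be infinite. We write $x\to y$ for an arc and $d^+(x)$ for the out-degree of $x$. In an acyclic digraph, every finite non-empty set of vertices has a \emph{sink}, which sends no arc into the set, and a \emph{source}, which receives no arc from the set.

\begin{definition}[\cite{V1}]
A \emph{valued digraph} $\G$ is an acyclic digraph with vertex set $V$, together with an integer \emph{value} $\theta(x)$ for each $x\in V$, such that $0\le\theta(x)\le d^+(x)$.

A vertex is \emph{erasable} if it has value $0$ and receives no arc from a vertex of value $0$. To \emph{erase} it is to delete it and to subtract $1$ from the value of each vertex that had an arc to it. We write $IS(\G)$ for the family of all sets of vertices that can be erased in finitely many successive steps, the empty set included. In the language of \cite{V1}, these are the initial sections of the peeling sequences of $\G$.
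\end{definition}

\begin{example}
Take three vertices with arcs $x\to y$ and $x\to z$, and with $\theta(x)=1$ and $\theta(y)=\theta(z)=0$. They can be erased in the order $y,x,z$ or $z,x,y$. Thus $(IS(\G),\subseteq)$ is a hexagon, the weak order on $S_3$.
\end{example}

The following results are Theorems~2.6 and~2.7 of \cite{V1}. As usual, a complete meet semi-lattice is a poset in which every non-empty subset has an infimum.

\begin{Theorem}\label{Lattice}
For every valued digraph $\G$, the poset $(IS(\G),\subseteq)$ is a complete meet semi-lattice, graded by cardinality. If $\G$ is finite, it is a complete lattice.
\end{Theorem}

\begin{Theorem}\label{Mobius}
Let $A\in IS(\G)$, and put
\[
\mathcal N=\{x\in A\mid\theta(x)=0\},\qquad
\mathcal F=\{x\in A\mid A\setminus\{x\}\in IS(\G)\}.
\]
Then $\mu(\emptyset,A)=(-1)^{|\mathcal N|}$ if $\mathcal F=\mathcal N$, and $\mu(\emptyset,A)=0$ otherwise.
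\end{Theorem}

\section{Proofs}\label{SecProofs}

For a finite set $A\subseteq V$, put $h_A(x)=|\{y\in A\mid x\to y\}|$. This number grows with $A$. Once $A$ has been erased, a remaining vertex $x$ has value $\theta(x)-h_A(x)$. We call the finite set $A$ \emph{balanced} if
\begin{itemize}
\item[(B1)] $h_A(x)\ge\theta(x)$ for all $x\in A$;
\item[(B2)] $h_A(x)\le\theta(x)$ for all $x\notin A$.
\end{itemize}

\begin{proposition}\label{Bal}
\textup{(a)} If $A\subsetneq B$ are balanced, then $A\cup\{x\}$ is balanced for some $x\in B\setminus A$.

\textup{(b)} $IS(\G)$ is the family of balanced sets.
\end{proposition}

\begin{proof}
Let $A$ be balanced and let $Z=\{x\notin A\mid h_A(x)=\theta(x)\}$. For $x\notin A$, the set $A\cup\{x\}$ satisfies (B1) if and only if $x\in Z$. It satisfies (B2) if and only if $x$ receives no arc from $Z$.

(a) A sink $y$ of $B\setminus A$ has $\theta(y)\le h_B(y)=h_A(y)$, so $Z\cap B\ne\emptyset$. Let $x$ be a source of $Z\cap B$. If $z\in Z$ and $z\to x$, then $h_B(z)>h_A(z)=\theta(z)$, so $z\in B$, against the choice of $x$. Hence $A\cup\{x\}$ is balanced.

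(b) If $A$ has been erased, then $Z$ is the set of remaining vertices of value $0$. So $A\cup\{x\}$ is balanced exactly when $x$ is erasable. As $\emptyset$ is balanced, every element of $IS(\G)$ is balanced by induction. The converse follows by applying (a) repeatedly, starting from $\emptyset$.
\end{proof}

\subsection{Proof of Theorem~\ref{Lattice}}\label{SecMeet}

The grading is given by Proposition~\ref{Bal}. Let $Y$ be the intersection of a non-empty family of balanced sets, and let
\[
C=\text{the union of all subsets of $Y$ that satisfy (B1).}
\]
Since $h_A$ grows with $A$, the set $Y$ satisfies (B2) and the set $C$ satisfies (B1). Suppose that $h_C(x)>\theta(x)$. Then $x\in Y$ by (B2) for $Y$, and $C\cup\{x\}$ satisfies (B1), so $x\in C$. Thus $C$ is balanced. It contains every balanced subset of $Y$, so it is the infimum of the family.

If $\G$ is finite, then $V$ is balanced because $\theta\le d^+$. A finite meet semi-lattice with a greatest element is a complete lattice.\qed

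\subsection{Proof of Theorem~\ref{Mobius}}

For $S\subseteq\mathcal F$, let $A_S$ be the infimum of $A$ and the sets $A\setminus\{x\}$, $x\in S$. By Section~\ref{SecMeet}, it is the union of the subsets of $A\setminus S$ that satisfy (B1). A non-empty set satisfying (B1) contains a vertex with $\theta=0$, namely any sink, and such a vertex satisfies (B1) on its own. Hence $A_S=\emptyset$ if and only if $\mathcal N\subseteq S$.

By the grading, every balanced $B\subsetneq A$ omits an element of $\mathcal F$. So, with $B$ ranging over balanced sets,
\begin{align*}
\mu(\emptyset,A)
&=\sum_{B\subseteq A}\mu(\emptyset,B)\sum_{S\subseteq\mathcal F\setminus B}(-1)^{|S|}\\
&=\sum_{S\subseteq\mathcal F}(-1)^{|S|}\sum_{B\subseteq A_S}\mu(\emptyset,B)
=\sum_{\mathcal N\subseteq S\subseteq\mathcal F}(-1)^{|S|}.
\end{align*}
The last sum is $(-1)^{|\mathcal N|}$ if $\mathcal N=\mathcal F$, and $0$ otherwise.\qed

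\section{Link with the weak order}\label{SecWeak}

In a Coxeter group with length function $\ell$, the right weak order is defined by $\sigma\le_R\tau$ if $\ell(\tau)=\ell(\sigma)+\ell(\sigma^{-1}\tau)$. Following \cite{V1}, we write $\widetilde A_n$ for the group of affine permutations of period $n\ge2$. We now prove Theorem~4.1 of that paper.

\begin{Theorem}\label{Main}
Each of the following posets is isomorphic to $(IS(\G),\subseteq)$ for an explicit valued digraph $\G$:
\begin{itemize}
\item the right weak order on $A_{n-1}$, on $B_n$ and on $\widetilde A_n$;
\item the flag weak order on $\Z_r\wr S_n$;
\item the down-set lattice and the up-set lattice of a finite poset.
\end{itemize}
\end{Theorem}

Section~\ref{SecTour} contains what is common to the three Coxeter types. The five cases are then treated in turn.

\subsection{Inversion sets and tournaments}\label{SecTour}

We use the standard models \cite[Sections~1.5, 8.1 and~8.3]{BB}, in which the group permutes a set $X\subseteq\Z$.
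\begin{itemize}
\item $A_{n-1}$ consists of all permutations of $X=[n]=\{1,\dots,n\}$.
\item $B_n$ consists of the permutations of $X=\{\pm1,\dots,\pm n\}$ such that $\sigma(-i)=-\sigma(i)$.
\item $\widetilde A_n$ consists of the permutations of $X=\Z$ such that $\sigma(i+n)=\sigma(i)+n$ and $\sigma(1)+\dots+\sigma(n)=\binom{n+1}2$.
\end{itemize}
We view $\sigma$ as the word $(\sigma(i))_{i\in X}$. The left-to-right order of the letters determines $\sigma$; in the affine case this is because shifting the word by one place changes $\sigma(1)+\dots+\sigma(n)$ by $n$. Multiplying on the right by a simple generator exchanges two neighbouring letters, along with their negatives in type $B$ and their translates by multiples of $n$ in type $\widetilde A$. Every such exchange is given by a generator.

A \emph{box} is a pair $(a,b)$ of elements of $X$ with $a<b$. We identify $(a,b)$ with $(-b,-a)$ in type $B$, and with $(a+n,b+n)$ in type $\widetilde A$. The \emph{inversion set} $\Inv(\sigma)$ is the set of boxes $(a,b)$ such that $b$ is to the left of $a$ in $\sigma$. It is finite, since $\sigma(i)-i$ is bounded. The next lemma is classical.

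\begin{lemma}\label{Incl}
We have $\ell(\sigma^{-1}\tau)=|\Inv(\sigma)\mathbin{\triangle}\Inv(\tau)|$. Hence $\sigma\le_R\tau$ if and only if $\Inv(\sigma)\subseteq\Inv(\tau)$.
\end{lemma}

\begin{proof}
Right multiplication by a generator adds or removes exactly one box of $\Inv(\sigma)$. If $\sigma\ne\tau$, some two neighbouring letters of $\sigma$ occur in the opposite order in $\tau$, and exchanging them shrinks the symmetric difference. This proves the formula, and the second assertion follows from it.
\end{proof}

It therefore suffices, in each type, to find a valued digraph on the boxes whose balanced sets are the inversion sets. In all three digraphs the difference $b-a$ will decrease along arcs, so they will be acyclic.

Any set $A$ of boxes defines a tournament on $X$: for $a<b$, put $b\prec a$ if $(a,b)\in A$, and $a\prec b$ otherwise. If $A=\Inv(\sigma)$, then $\prec$ is the left-to-right order of $\sigma$. For $a<b$, let
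\begin{align*}
P=P(a,b)&=\{k\in X\mid a<k<b,\ \ a\prec k\text{ and }k\prec b\},\\
Q=Q(a,b)&=\{k\in X\mid a<k<b,\ \ b\prec k\text{ and }k\prec a\}.
\end{align*}
Thus $k\in P$ when neither of the boxes $(a,k)$ and $(k,b)$ is in $A$, and $k\in Q$ when both are. So for any set $K\subseteq X$ of elements strictly between $a$ and $b$,
\begin{equation}\label{Count}
|K|-\sum_{k\in K}\bigl(\mathbf 1_A(a,k)+\mathbf 1_A(k,b)\bigr)=|P\cap K|-|Q\cap K|.
\end{equation}

\begin{lemma}\label{Chord}
The following are equivalent.
\begin{itemize}
\item[(i)] The tournament $\prec$ is transitive.
\item[(ii)] For all $a<b$: if $a\prec b$ then $Q=\emptyset$, and if $b\prec a$ then $P=\emptyset$.
\item[(iii)] For all $a<b$: if $a\prec b$ and $P=\emptyset$ then $Q=\emptyset$, and if $b\prec a$ and $Q=\emptyset$ then $P=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). Suppose that (iii) holds and (i) fails. Choose a $3$-cycle $a<m<b$ with $b-a$ minimal. Then $m\in Q$ if $a\prec b$, and $m\in P$ if $b\prec a$. By (iii), there exist both $k\in P$ and $l\in Q$, and they form a $4$-cycle
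\[
a\prec k\prec b\prec l\prec a.
\]
If $k\prec l$, then $\{a,k,l\}$ is a $3$-cycle. If $l\prec k$, then $\{k,l,b\}$ is a $3$-cycle. Both contradict the minimality of $b-a$.
\end{proof}

\subsection{Weak order on $A_{n-1}$}\label{SecA}

Let $\A$ be the digraph on the boxes with an arc from $(a,b)$ to each of $(a,k)$ and $(k,b)$, for every $k\in X$ with $a<k<b$. Let $\theta$ be half the out-degree. By \eqref{Count}, we have $\theta-h_A=|P|-|Q|$ at the box $(a,b)$. So $A$ is balanced if and only if, for all $a<b$,
\begin{equation}\label{Ineq}
|P|\ge|Q|\ \text{ when }a\prec b,\qquad |Q|\ge|P|\ \text{ when }b\prec a.
\end{equation}
This condition follows from (ii) and implies (iii), so it is equivalent to transitivity. A transitive tournament on $[n]$ is the left-to-right order of a permutation. Hence the balanced sets of $\A$ are the inversion sets.\qed

\subsection{Weak order on $B_n$}

Define $\B$ by the same rule as $\A$, using the boxes of type $B$, and again let $\theta$ be half the out-degree. If $a\ne-b$, the boxes $(a,k)$ and $(k,b)$, as $k$ varies, are all distinct. If $a=-b$, each of them is listed exactly twice, since $(a,k)=(-k,b)$, and the out-degree is $2(b-1)$. By \eqref{Count}, $\theta-h_A$ equals $|P|-|Q|$ in the first case and half of this number in the second.

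So $A$ is balanced if and only if \eqref{Ineq} holds, that is, if and only if $\prec$ is transitive. By the identification of boxes, $a\prec b$ is equivalent to $-b\prec-a$. A total order on $X$ with this symmetry is the left-to-right order of an element of $B_n$. Hence the balanced sets of $\B$ are the inversion sets.\qed

\subsection{Weak order on $\widetilde A_n$}

Congruences are taken modulo $n$. Call the box $(a,b)$ \emph{diagonal} if $a\equiv b$, and \emph{long} if moreover $b-a\ge2n$. We define a valued digraph $\widetilde\A$ on all the boxes.
\begin{itemize}
\item If $(a,b)$ is not long, let $K=\{k\mid a<k<b,\ k\not\equiv a\}$. The box has value $|K|$, and has an arc to each of $(a,k)$ and $(k,b)$ for $k\in K$. These $2|K|$ boxes are distinct, because $k\not\equiv a$.
\item If $(a,b)$ is long, it has value $0$ and a single arc, to $(a,b-n)$.
\end{itemize}
A balanced set contains no diagonal box $(a,b)$: by (B2) it would also contain $(a,b+n)$, $(a,b+2n)$, and so on, and would be infinite. An inversion set contains no diagonal box either. So let $A$ be a finite set of non-diagonal boxes. We claim that $A$ is balanced if and only if $\prec$ is transitive.

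At a long box we have $h_A=0=\theta$. We also have $a\prec b$ and $a+n\in P$. So both the balance condition and (iii) hold there automatically.

At any other box, $Q\subseteq K$, since $k\equiv a$ gives $a\prec k$. Thus \eqref{Count} becomes
\[
\theta-h_A=|P\cap K|-|Q|.
\]
Moreover, if $P$ is non-empty then so is $P\cap K$. Indeed, let $k\in P$ with $k\equiv a$. As the box is not long, $b\not\equiv a$. Put $k'=a+b-k$, so that $k'\equiv b$ and $k'\in K$. The box $(a,k')$ is a translate of $(k,b)$, and the box $(k',b)$ is diagonal, so $k'\in P$. Consequently the balance condition at this box follows from (ii) and implies (iii). Lemma~\ref{Chord} now proves the claim.

It remains to see that a transitive $\prec$ comes from an affine permutation. Since $A$ is finite, $\prec$ agrees with $<$ on all pairs that are far enough apart. So it has finite intervals and no first or last element, and we can list $\Z$ as $\cdots\prec\sigma(0)\prec\sigma(1)\prec\cdots$. The map $x\mapsto x+n$ preserves $\prec$, satisfies $x\prec x+n$, and has $n$ orbits. It therefore shifts the list by $n$ places, that is, $\sigma(i+n)=\sigma(i)+n$. It follows that $\sigma(1)+\dots+\sigma(n)\equiv\binom{n+1}2$, and a shift of the indices turns this congruence into an equality. Hence the balanced sets of $\widetilde\A$ are the inversion sets.\qed

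\begin{Remark}\label{Cylinder}
This remark is not needed for Theorem~\ref{Main}. Deleting the diagonal boxes from $\widetilde\A$ leaves the cylindrical diagram of \cite[Section~4.5]{V1}, with the same values and with hooks that wrap round the cylinder. For $n=2$ this changes the poset, because $\{(1,2),(2,3)\}$ becomes balanced. For $n\ge3$ it does not, as we check by adapting Viard's type $A$ argument.

Inversion sets stay balanced after the deletion. By induction, it suffices to show that a box $(a,b)$ which is erasable after $\Inv(\sigma)$ consists of two neighbouring letters of $\sigma$. A remaining box has value $0$ exactly when its set $P$ is empty. The reflection $k\mapsto k'$ also shows that a non-empty $P$ cannot lie in the residue class of either coordinate of the box.

Suppose that $a$ and $b$ are not neighbours. Any three consecutive letters of $\sigma$ are pairwise incongruent, so there is $c\not\equiv a,b$ with $a\prec c\prec b$. As $P(a,b)=\emptyset$, we have $c<a$ or $c>b$. In the first case, take the largest such $c<a$. An element $k$ of $P(c,b)$ satisfies $a\prec k\prec b$, hence $k<a$ and $k\not\equiv a$, hence $k\equiv b$ by maximality. So $P(c,b)$ is empty. Then $(c,b)$ has value $0$ and an arc to $(a,b)$, a contradiction. In the second case, the smallest such $c>b$ gives in the same way a box $(a,c)$ of value $0$ with an arc to $(a,b)$.
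\end{Remark}

\subsection{Flag weak order on $\Z_r\wr S_n$}

An element $\pi$ of $\Z_r\wr S_n$ is a word $\sigma\in S_n$ in which each letter $b$ carries a colour $c(b)\in\{0,\dots,r-1\}$. Put $\finv(\pi)=r|\Inv(\sigma)|+\sum_b c(b)$. There are two kinds of \emph{moves}:
\begin{itemize}
\item add $1$ modulo $r$ to the colour of one letter;
\item exchange two neighbouring letters, and add $1$ modulo $r$ to the colour of the one that moves left.
\end{itemize}
They are the right multiplications by the generators $b_i$ and $a_i$ of \cite{ABR}. The \emph{flag weak order} is the order generated by the moves that increase $\finv$.

For each $b\in[n]$, add to $\A$ a row of vertices $x_{b,j}$, $1\le j\le b(r-1)$. Give $x_{b,j}$ the value $\lfloor(j-1)/(r-1)\rfloor$, which is at most $b-1$, and give it an arc to each later vertex of its row and to each box $(a,b)$. For $r=1$ the rows are empty.

We first find the balanced sets $U$. By Section~\ref{SecA}, the conditions at the boxes say that the boxes of $U$ form a set $\Inv(\sigma)$. Let $R_b\le b-1$ be the number of boxes $(a,b)$ in $U$. If $x_{b,j}\in U$ and $i<j$, then
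\[
h_U(x_{b,i})>h_U(x_{b,j})\ge\theta(x_{b,j})\ge\theta(x_{b,i}).
\]
So $U$ must meet row $b$ in an initial segment, of length $L_b$ say. Along the row, $h_U$ weakly decreases and $\theta$ weakly increases. The conditions on the row thus reduce to those at positions $L_b$ and $L_b+1$, where $h_U=R_b$. They read
\[
L_b\le(r-1)(R_b+1)\qquad\text{and}\qquad L_b\ge(r-1)R_b.
\]
If one of the two positions does not exist, the corresponding inequality holds anyway. The formula
\[
L_b=(r-1)R_b+c(b)
\]
therefore defines a bijection $\pi\mapsto U(\pi)$ onto the balanced sets, and $|U(\pi)|=\finv(\pi)$.

A move that increases $\finv$ enlarges $U(\pi)$. This is clear for the first kind. An exchange that removes an inversion changes $\finv$ by at most $1-r\le0$. An exchange that creates an inversion $(a,b)$ raises $R_b$ by $1$ and lowers $c(b)$ by at most $r-1$, so $L_b$ does not decrease, and the other rows are unaffected.

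Conversely, suppose that $U(\pi')$ is $U(\pi)$ with one vertex added. If this vertex lies in row $b$, then $c(b)$ has grown by $1$ and nothing else has changed. If it is a box $(a,b)$, then the neighbours $a$ and $b$ have been exchanged, by Lemma~\ref{Incl}. Since all the row lengths are unchanged, $c(b)$ has gone from $r-1$ to $0$, and the other colours are the same. In both cases $\pi'$ comes from $\pi$ by a move that increases $\finv$. By Proposition~\ref{Bal}(a), every inclusion of balanced sets is a chain of such steps. So the bijection is an isomorphism of posets.\qed

\subsection{Down-set and up-set lattices of a finite poset}

Take the elements of the poset as vertices, put $x\to y$ when $x<y$, and let $\theta=0$. Condition (B1) always holds, and (B2) says that no element outside $A$ lies below an element of $A$. So the balanced sets are the down-sets. The dual poset gives the up-sets. This completes the proof of Theorem~\ref{Main}.\qed

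\end{document}
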